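\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbf M}
\DeclareMathOperator{\FV}{FV}
\DeclareMathOperator{\AKT}{AKT}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\fold}{fold}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{On the filling area of a random polygon confined in a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least area of an oriented surface spanning a random polygon with $N$ short steps of length $\ell$ that is confined in the unit cube by reflection. Its order changes at $N\ell^3=1$. It is $N\ell^2\log(e/N\ell^3)$ below this threshold and $\sqrt{N\ell\log(eN\ell^3)}$ above it, where we also identify the limiting constant. For a walk on the grid, the second logarithm is absent. This answers a question of Manin on the range of validity of the Ajtai--Koml\'os--Tusn\'ady law for random knots. One ingredient is a two-sided bound on the filling volume of a general random cycle under a moment assumption.
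\end{abstract}

\section{Introduction}

Spanning a random curve by a surface of least area is a higher-dimensional relative of matching random points. For points, the basic result goes back to Ajtai, Koml\'os and Tusn\'ady \cite{AKT}: an optimal matching between two independent uniform samples of size $N$ in $[0,1]^d$ has expected length of order
\[
\AKT_d(N)=\begin{cases}\sqrt N&\text{if }d=1,\\ \sqrt{N\log N}&\text{if }d=2,\\ N^{1-1/d}&\text{if }d\ge3.\end{cases}
\]
Manin \cite{Man} proved that the same function governs the filling volume of three families of random cycles of codimension $d$ and mass of order $N$. One of them contains Millett's random knot \cite{Mil}, whose $N$ vertices are independent uniform points of $[0,1]^3$. Its least Seifert surface has area of order $\sqrt{N\log N}$.

These cycles consist of macroscopic pieces which are independent, or nearly so. Models of confined polymers are different \cite{DEMZ,EZ}: their steps are short, and the position of a step depends on many earlier ones. In \cite[Section 1.2]{Man}, Manin raises the question whether the same law holds for ``random polygonal walks with shorter segments as well as random grid walks, perhaps with some restrictions on segment length''. He also suggests \cite[Section 1.1]{Man} that the law is generic for cycles which are random at many scales, and that this may have a Fourier-analytic formulation. To our knowledge, both questions have remained open.

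In this paper we answer the first question for walks reflected at the walls of the cube, and we give a formulation of the kind asked for in the second. Let $L=N\ell$ be the length of a polygon with $N$ steps of length $\ell$. The expected area turns out to be of order $\sqrt{L\log L}$ exactly when $\ell\ge L^{-1/2+\varepsilon}$ for some $\varepsilon>0$, and it never has this order for a grid walk. We find the correct order on both sides of the threshold $\ell=L^{-1/2}$. Above the threshold we prove that
\[
\text{least area}\ \sim\ \kappa\sqrt{\frac{L\log(L\ell^2)}{4\pi}},
\]
where $\kappa$ is given by an ordinary differential equation. For planar matching, the existence of such a constant was a question of Talagrand, recently settled on the torus by Armegioiu, Goldman, Grotto and Trevisan \cite{AGGT}. This part of our proof builds on their strategy.

Section \ref{sec:back} introduces filling volumes and the two models. Section \ref{sec:res} states the results, and Section \ref{sec:app} deduces the answer to Manin's question. Earlier work and limitations are discussed in Section \ref{sec:com}. Sections \ref{sec:proofs} and \ref{sec:const} contain the proofs, and two technical lemmas are proved in the appendix.

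\section{Background}\label{sec:back}

The letters $c,C$ denote positive constants, and $a\asymp b$ means $ca\le b\le Ca$. We write $Q=[0,1]^3$ and $\T^n=(\R/2\Z)^n$. On the torus, $|x-y|$ is the flat distance.

\subsection{Cycles and filling volume}

A $k$-current $Z$ of finite mass $\M(Z)$ is a finite measure with values in $k$-vectors. If $Z$ is a boundary, its \emph{filling volume} is
\[
\FV(Z)=\inf\{\M(A):\partial A=Z\},
\]
the infimum being over real currents. It is subadditive, and it does not increase under $1$-Lipschitz maps or under convolution with a probability measure. Coning gives $\FV(Z)\le C\M(Z)$ for cycles in $Q$.

In dimension three we view $1$-currents and $2$-currents as vector measures, so that $\partial A=Z$ reads $\curl A=Z$. For a closed polygon in $\R^3$, integer fillings give the same infimum as real ones \cite[5.10]{Fed}. For a knot, after a slight rounding of corners, it is the least area of a Seifert surface \cite{HS}.

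\subsection{The Biot--Savart field}

For a current $Z$ on $\T^n$ and $\xi\in\pi\Z^n$, put $\widehat Z(\xi)=\int e^{-i\xi\cdot x}\,dZ(x)$. Let $B[Z]$ be the current with mean zero and Fourier coefficients
\[
\widehat{B[Z]}(\xi)=i\,\xi\wedge\widehat Z(\xi)/|\xi|^2 .
\]
If $Z$ is a boundary, then $\partial B[Z]=Z$ and $|\widehat{B[Z]}(\xi)|=|\widehat Z(\xi)|/|\xi|$. A subscript $\rho\in(0,1]$ denotes convolution with the Gaussian kernel whose Fourier transform is $e^{-\rho^2|\xi|^2/2}$. For a $1$-current on $\T^3$, $B[Z]$ is the magnetic field:
\begin{equation}\label{eq:BS}
B[Z](x)=\int dZ(z)\times\mathcal K(x-z),\quad \mathcal K(z)=\frac{z}{4\pi|z|^3}+O(1),\quad |\mathcal K_\rho(z)|\le\frac{C}{(\rho+|z|)^2}.
\end{equation}

\subsection{Confined random walks}

Let $\ell\le1/2$ and $X_j=X_{j-1}+\ell\tau_j\in\T^3$. The $\tau_j$ are i.i.d., and $X_0$ is independent of them and has the uniform law $\mu$ on a state space $\mathbb S$. We consider two models.
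\begin{itemize}
\item \emph{Equilateral polygon:} $\tau_j$ is uniform on the unit sphere and $\mathbb S=\T^3$.
\item \emph{Grid walk:} $1/\ell$ is an integer, $\tau_j$ is uniform on $\{0,\pm e_1,\pm e_2,\pm e_3\}$, and $\mathbb S=\ell\Z^3/2\Z^3$. The null step avoids parity issues.
\end{itemize}
Both chains are stationary and reversible. Let $J$ be the polygonal path through $X_0,\dots,X_N$. Let $\mathcal R$ be the group of the eight maps $x\mapsto(\pm x_1,\pm x_2,\pm x_3)$, and let $\fold:\T^3\to Q$ be the quotient map. The folded path is the walk reflected at the walls of $Q$. We close it by the segment $I$ from its last point to its first point, and call the resulting cycle $Z$. Throughout,
\[
L=N\ell,\qquad T=N\ell^2,\qquad \lambda=N\ell^3 .
\]
Thus $T$ is the number of diffusive crossings of the cube, and $\lambda$ is the number of vertices per cell of side $\ell$.

Write $\widetilde A=\sum_{g\in\mathcal R}g_*A$. Fillings can be symmetrized in one direction and folded in the other, so
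\begin{equation}\label{eq:sym}
\widetilde Z=\widetilde J+\widetilde I,\qquad \FV(\widetilde Z)=8\FV(Z).
\end{equation}
Set $\varphi(\xi)=\E e^{i\ell\xi\cdot\tau_1}$. For the grid walk, frequencies are taken in $[-\pi/\ell,\pi/\ell]^3$. The following standard facts are proved in the appendix.

\begin{lemma}\label{lem:walk}
In both models the following hold.
\begin{enumerate}
\item[(i)] $1-|\varphi(\xi)|\ge c\min(1,\ell^2|\xi|^2)$.
\item[(ii)] For $j\ge4$ the $j$-step transition law has a density $p_j$ with respect to $\mu$, and
\[
\sum_{j=4}^{2N}p_j(y,z)\le C\Big(N+\frac1{\ell^2(\ell+|y-z|)}\Big).
\]
\item[(iii)] There is $C_0$ such that, after $\lceil C_0\ell^{-2}\rceil$ steps, the laws of the walks started at any two points are at total variation distance at most $1/2$.
\end{enumerate}
\end{lemma}

\section{Results}\label{sec:res}

We start with a statement on general random cycles, which involves no independence.

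\begin{theorem}\label{thm:general}
Let $Y$ be a random boundary of finite mass in $\T^n$, let $\rho\in(0,1]$, and write $B=B[Y]$. Suppose that
\[
\sigma^2=\E\|B_\rho\|_2^2\in(0,\infty)\qquad\text{and}\qquad \E\|B_\rho\|_4^4\le K\sigma^4 .
\]
Then, with constants depending only on $n$,
\[
cK^{-1/2}\sigma\le\E\FV(Y)\le C\sigma+\E\FV(Y-Y_\rho).
\]
Moreover, $\FV(Y-Y_\rho)\le C\rho\,\M(Y)$.
\end{theorem}

Since $\sigma$ is read off the power spectrum, we get a Fourier criterion for the law of Ajtai, Koml\'os and Tusn\'ady.

\begin{corollary}\label{cor:akt}
Let $Y_N$ be random boundaries of codimension $d$ in $\T^n$ with $\E\M(Y_N)\le CN$. Suppose that, uniformly in $N$ and in $R\ge R_0$,
\[
\sum_{0<|\xi|\le R}\E|\widehat{Y_N}(\xi)|^2\asymp NR^d,
\]
and that the hypothesis of Theorem \ref{thm:general} holds at $\rho=N^{-1/d}$ with $K$ independent of $N$. Then $\E\FV(Y_N)\asymp\AKT_d(N)$ as $N\to\infty$.
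\end{corollary}

\subsection*{The case of confined walks}

Our main result gives the order of the area on both sides of $\lambda=1$.

\begin{theorem}\label{thm:main}
There is $c_0>0$ such that, whenever $\ell\le c_0$ and $N\ell^2\ge1/c_0$,
\[
\E\FV(Z)\asymp\begin{cases}
N\ell^2\log(e/\lambda)&\text{if }\lambda\le1,\text{ in both models},\\[2pt]
\sqrt{N\ell\log(e\lambda)}&\text{if }\lambda>1,\text{ for the equilateral polygon},\\[2pt]
\sqrt{N\ell}&\text{if }\lambda>1,\text{ for the grid walk},
\end{cases}
\]
with absolute constants. Moreover, $\Var\FV(Z)\le CN\ell^2\log^2(1/\ell)$. In particular, $\FV(Z)/\E\FV(Z)\to1$ in $L^2$ when $\ell\to0$ and $N\ell^2\to\infty$.
\end{theorem}

To describe the constant, let $z=z(q)$ be the inverse, on $(1/2,\infty)$, of the increasing function
\[
z\longmapsto\int_0^1\sqrt{s^2+z(1-s^2)}\,ds .
\]
We will see that the equation
\begin{equation}\label{eq:ode}
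rq'(r)=q-(q+r^2)\,z(q),\qquad q(0)=1,
\end{equation}
has a unique solution that is analytic in $r^2$ at the origin. This solution is global, and $1/2<q(r)<1$ for $r>0$. Put
\[
\kappa=\exp\Big(-\int_0^\infty\frac{r\,(1-q(r))}{(q(r)+r^2)(1+r^2)}\,dr\Big)\in\Big(\frac1{\sqrt2},1\Big).
\]

\begin{theorem}\label{thm:const}
For the equilateral polygon, if $\ell\to0$ and $N\ell^3\to\infty$, then
\[
\frac{\FV(Z)}{\sqrt{N\ell\log(N\ell^3)}}\longrightarrow\frac{\kappa}{\sqrt{4\pi}}\qquad\text{in }L^2 .
\]
\end{theorem}

\section{Application to some specific random knots}\label{sec:app}

In \cite{Man}, the filling volume is compared with $\AKT_d$ evaluated at the mass. Here the benchmark is therefore $\sqrt{L\log L}$. We let $\ell\to0$ and $T\to\infty$.

\subsection{Polygons with short segments}

We have $\lambda=L\ell^2$. When $\lambda\le1$, the expected area is of order $\sqrt{L\lambda}\log(e/\lambda)\le C\sqrt L$. Theorem \ref{thm:main} thus gives
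\[
\E\FV(Z)\asymp\sqrt{L\log L}\quad\Longleftrightarrow\quad\liminf\frac{\log(L\ell^2)}{\log L}>0 .
\]
This is the restriction on segment length that Manin anticipated. If $\ell\sim L^{-\gamma}$ with $0<\gamma<1$, the least Seifert area is, with high probability,
\begin{itemize}
\item equivalent to $\kappa\sqrt{(1-2\gamma)L\log L/4\pi}$ if $\gamma<1/2$,
\item of order $\sqrt L$ if $\gamma=1/2$,
\item of order $L^{1-\gamma}\log L$ if $\gamma>1/2$.
\end{itemize}

\subsection{Grid walks}

For the grid walk, $\E\FV(Z)\le C\sqrt L$ for every mesh, so the answer to the question is negative. The logarithm of the equilateral model is produced by the scales between $L^{-1/2}$ and $\ell$, on which the polygon resembles a family of independent lines. On the grid these lines lie on top of each other and cancel.

\section{Related results and comments}\label{sec:com}

Manin's proofs slice the cycle and use matching estimates on the slices, which requires the intersection points to be almost independent. We work with the magnetic field instead. Theorem \ref{thm:general} is elementary. Playing a second moment against a fourth one is the idea behind the lower bounds for planar matching in \cite{AST,BL}, where it is combined with Lipschitz truncation. For the moments of the field of a walk, we use the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. The subdivision into dyadic triangles, used for small scales, is the one by which Young \cite{You} bounds the area of unconfined random loops. For small $\lambda$, Theorem \ref{thm:general} misses a logarithm in the lower bound. We recover it by packing rings of many sizes that link the polygon.

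Three ideas in the proof of Theorem \ref{thm:const} are due to \cite{AGGT}: a martingale control problem whose time is the logarithm of the scale, its solution by a self-similar flow of Monge--Amp\`ere type, and the use of a sharp truncation theorem for the dual constraint. In that paper the noise is indexed by the Fourier modes of independent points in the plane. Here it is indexed by the positions of lines in space and is generated by a Markov chain. The determinant is then averaged over planes, and the dual variable is a vector potential.

Some questions remain. Manin does not fix a rule of confinement, and we have only treated reflection, with closure by one segment. We do not prove the existence of a limiting constant for bounded $\lambda$ or for the grid walk. Finally, our variance bound shows that the fluctuations are $o(\sqrt L)$, but we do not prove exponential tail bounds like those in \cite{Man}.

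\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:general}}

The current $B_\rho$ fills $Y_\rho$ and has mass at most $C\|B_\rho\|_2$, which gives the upper bound. The difference between $Y$ and its translate by $y$ bounds a prism of mass at most $|y|\M(Y)$. Averaging over $y$ gives the last assertion.

Let $A$ be any filling of $Y$. Then $\widehat B=|\xi|^{-2}\,\xi\wedge\iota_\xi\widehat A$, so $B_\rho$ is the image of $A_\rho$ under a matrix of second order Riesz transforms. These operators are of weak type $(1,1)$ by the Calder\'on--Zygmund theorem \cite{Ste}. Hence $t\,|\{|B_\rho|>t\}|\le C\FV(Y)$ for every $t>0$. Separating the values of $|B_\rho|$ below and above a level $H$, we get
\[
\|B_\rho\|_2^2\le CH\FV(Y)+H^{-2}\|B_\rho\|_4^4 .
\]
Take expectations and choose $H=\sqrt{2K}\,\sigma$. \qed

\subsection{Proof of Corollary \ref{cor:akt}}

Parseval's identity and summation by parts give
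\[
\sigma^2\asymp N\int_1^{1/\rho}R^{d-3}\,dR\asymp\AKT_d(N)^2 .
\]
Since $\rho N\le C\AKT_d(N)$, Theorem \ref{thm:general} applies. \qed

\subsection{Proof of Theorem \ref{thm:main}}

For a vector-valued function $F$ on pairs of states, set
\[
m_F(y)=\E[F(X_0,X_1)\mid X_0=y],\qquad w_F(y)=\E[|F(X_0,X_1)|^2\mid X_0=y],
\]
and $\bar w=\int w_F\,d\mu$.

\begin{lemma}\label{lem:mom}
If $F(y,y')=-F(y',y)$, then $\Sigma=\sum_{j=1}^NF(X_{j-1},X_j)$ satisfies $\E|\Sigma|^2\le CN\bar w$ and
\[
\E|\Sigma|^4\le CN\bar w\Big(N\bar w+\|F\|_\infty^2+\sup_y\int\frac{w_F(z)\,d\mu(z)}{\ell^2(\ell+|y-z|)}\Big).
\]
\end{lemma}

\begin{proof}
Let $M=\sum_j\big(F(X_{j-1},X_j)-m_F(X_{j-1})\big)$, and let $M'$ be the same sum for the reversed walk. Then $M'$ has the law of $M$, and
\[
2\Sigma=M-M'+m_F(X_0)-m_F(X_N).
\]
As $M$ is a sum of martingale differences, the first bound follows. The Burkholder--Rosenthal inequality \cite[Chapter 2]{HH} gives
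\[
\E|M|^4\le C\,\E\Big(\sum_{j<N}w_F(X_j)\Big)^2+CN\bar w\|F\|_\infty^2 .
\]
By the Markov property, the expectation on the right is at most
\[
2N\bar w\,\sup_y\sum_{j<N}\E[w_F(X_j)\mid X_0=y].
\]
Bound the terms $j\le3$ by $\|F\|_\infty^2$ and the others by Lemma \ref{lem:walk}(ii). Finally, $\E|m_F(X_0)|^4\le\bar w\|F\|_\infty^2$.
\end{proof}

We apply Theorem \ref{thm:general} to $\widetilde Z$. Define $\rho$ and $s$ by
\[
(\rho,s^2)=\begin{cases}
(1/T,\ T^2)&\text{if }\lambda\le1,\\
(L^{-1/2},\ L\log(e\lambda))&\text{if }\lambda>1,\text{ equilateral polygon},\\
(\ell,\ L)&\text{if }\lambda>1,\text{ grid walk}.
\end{cases}
\]
In all cases $\rho\le c_0$ and $s\ge1/\rho$. In the first and third cases, $\rho\ge\ell$ and $s^2=T/\rho$. In the second case, $\rho=\ell/\sqrt\lambda$.

\step{Step 1 -- Upper bounds on the moments:}
Fix $x$ and let $F(y,y')$ be the value at $x$ of the field $B_\rho$ of the segment $[y,y']$. Then $B_\rho[J](x)$ is the sum $\Sigma$ of Lemma \ref{lem:mom}.

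If $\rho\ge\ell$, then \eqref{eq:BS} gives $|F(y,y')|\le C\ell(\rho+|x-y|)^{-2}$. Thus $\bar w\le C\ell^2/\rho$, and both $\|F\|_\infty^2$ and the supremum in the lemma are at most $C\rho^{-2}$.

If $\rho<\ell$, then $|F|\le C/(\rho+\dist(x,[y,y']))$, and also $|F|\le C\ell|x-y|^{-2}$ for $|x-y|\ge2\ell$. Since $X_0$ is uniform on $\T^3$, we get $\bar w\le C\ell\log(e\ell/\rho)$. Again $\|F\|^2_\infty\le C\rho^{-2}$, and the supremum is at most $\bar w/\ell^3\le N\bar w$.

In all cases, $\E|B_\rho[J](x)|^4\le Cs^4$. The field of the closing segment is at most $C/(\rho+\dist(x,I))$, so
\begin{equation}\label{eq:close}
\|B_\rho[\widetilde I]\|_4\le C\rho^{-1/2}\le C\sqrt{c_0}\,s .
\end{equation}
Summing over the eight images, we obtain $\E\|B_\rho[\widetilde Z]\|_4^4\le Cs^4$.

\step{Step 2 -- Lower bound on the second moment:}
We have
\[
\widehat J(\xi)=\sum_{j=1}^Ne^{-i\xi\cdot X_{j-1}}f(\tau_j),\qquad f(\tau)=\ell\tau\int_0^1e^{-it\ell\xi\cdot\tau}\,dt .
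\]
Let $\perp$ denote the component orthogonal to $\xi$. We claim that
\begin{equation}\label{eq:spec}
\E|\widehat J(\xi)^\perp|^2\ge cT\min\big(1,(\ell|\xi|)^{-1}\big)
\end{equation}
for all $\xi\ne0$ in the equilateral model, and for $0<|\xi|\le c_1/\ell$ on the grid, where $c_1$ is a small constant.

In the equilateral model, rotations about $\xi$ show that $\E f(\tau_1)^\perp=0$. The terms of the sum are then orthogonal. Moreover, $|f(\tau_1)^\perp|\ge c\ell$ on the event $\{|\ell\xi\cdot\tau_1|\le1,\ |\tau_1^\perp|\ge1/2\}$, whose probability is at least $c\min(1,(\ell|\xi|)^{-1})$. This proves the claim.

On the grid, $\E f(\tau_1)=-i\ell^2\xi/7+O(\ell^4|\xi|^3)$. After centering $f$, the sum is a martingale whose transverse part has second moment at least $cT$. By Lemma \ref{lem:walk}(i),
\[
\E\Big|\sum_je^{-i\xi\cdot X_{j-1}}\Big|^2\le\frac{2N}{1-|\varphi(\xi)|}\le\frac{CN}{\ell^2|\xi|^2}.
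\]
The centering therefore changes the transverse part by a term of second moment at most $CT(\ell|\xi|)^4$, which proves the claim for small $c_1$.

Now $\widehat{g_*J}(\xi)=g\widehat J(g\xi)$, and $\widehat J(g\xi)$ is $e^{-ig\xi\cdot X_0}$ times a function of the steps. If no coordinate of $\xi$ vanishes, the eight terms are therefore orthogonal. Summing \eqref{eq:spec} over such $\xi$ with the weight $e^{-\rho^2|\xi|^2}|\xi|^{-2}$ gives $\E\|B_\rho[\widetilde J]\|_2^2\ge cs^2$. By \eqref{eq:close}, the same holds for $\widetilde Z$ if $c_0$ is small. Theorem \ref{thm:general} and \eqref{eq:sym} yield
\begin{equation}\label{eq:s}
cs\le\E\FV(Z)\le Cs+\E\FV(\widetilde Z-\widetilde Z_\rho).
\end{equation}

\step{Step 3 -- The small scales:}
For the equilateral polygon with $\lambda>1$, the last term of \eqref{eq:s} is at most $C\rho L=C\sqrt L$.

For the grid walk with $\lambda>1$, Lemma \ref{lem:mom} shows that the signed number of crossings of a given edge has second moment at most $C\lambda$. Hence $\E\M(\widetilde Z)\le C\ell^{-2}\sqrt\lambda$, and the last term is again at most $C\sqrt L$. The estimate of the mean is now proved for $\lambda>1$.

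Suppose that $\lambda\le1$. Lift the walk to $\R^3$, and let $J^{(i)}$ be the path through $X_N$ and the $X_j$ with $j$ divisible by $2^i$. The cycle $J^{(i)}-J^{(i+1)}$ bounds at most $N2^{-i}$ triangles, each of expected area at most $2^i\ell^2$. Choose $p$ with $2^p\asymp\rho^2/\ell^2=\lambda^{-2}$, project back to the torus, and let $Z'$ be the symmetrization of $J^{(p)}+I$. Then
\[
\E\FV(\widetilde Z-Z')\le8pT,\qquad \E\M(Z')\le CT/\rho .
\]
Since $\FV(\widetilde Z-\widetilde Z_\rho)\le2\FV(\widetilde Z-Z')+C\rho\M(Z')$, we get $\E\FV(Z)\le CT\log(e/\lambda)$.

\step{Step 4 -- Linked rings:}
It remains to prove the matching lower bound for $\lambda\le1$. Fix a large constant $D$, and then a large constant $D'$ depending on $D$. Consider the scales $r=10^{-i}$ with
\[
D'\ell\le r\le1/(DT),
\]
and at each scale the centres $x\in20r\Z^3\cap[1/4,3/4]^3$. The \emph{ring} $(x,r)$ is the open $r$-neighbourhood of the horizontal circle of centre $x$ and radius $4r$. Call it \emph{good} if $Z$ stays at distance at least $2r$ from this circle and has linking number $\pm1$ with it.

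Every point of a good ring lies at distance between $r$ and $9r$ from $Z$, because $Z$ meets the disc bounded by the circle. Good rings of different scales are thus disjoint, and so are rings of the same scale. A ring supports a smooth divergence-free field of norm at most $1$ that turns around the axis with flux $r^2$. If the ring is good, the integral of this field against any filling of $Z$ equals $\pm r^2$. Therefore
\begin{equation}\label{eq:rings}
\FV(Z)\ge\sum_{(x,r)\text{ good}}r^2 .
\end{equation}

Fix a ring. Let $\mathcal B$ be the ball of centre $x$ and radius $10r$, and let $m=\lceil r^2/\ell^2\rceil$. There are at least $cT/r^2$ complete blocks of times $[bm,(b+1)m]$. Let $E_b$ be the event that
\begin{enumerate}
\item[(a)] $|X_{bm+j}-x-(2j/m-1)Dre_3|\le r$ for $0\le j\le m$;
\item[(b)] outside this block, $J$ avoids the eight balls $g\mathcal B$, $g\in\mathcal R$.
\end{enumerate}
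By stationarity, Donsker's theorem and the full support of Wiener measure, (a) has probability at least $c_Dr^3$ once $D'$ is large.

Condition on a block satisfying (a). The future and the reversed past are walks started at distance at least $(D-1)r$ from each $gx$. By Lemma \ref{lem:walk}(ii), in $2N$ steps such a walk has on average at most $Cr^3(N+(\ell^2Dr)^{-1})$ vertices within $20r$ of $gx$. If its path meets $g\mathcal B$, Chebyshev's inequality shows that each of the next $m$ vertices is within $20r$ of $gx$ with probability at least $1/2$. The probability of meeting one of the eight balls within $N$ steps is thus at most
\[
C(Tr+1/D)\le2C/D\le1/4
\]
for $D$ large. Hence $\mathbb P(E_b)\ge c_Dr^3/2$. On $E_b$, block $b$ is the only one to enter $\mathcal B$, so these events are disjoint. Their union has probability at least $cTr$.

On this union the ring is good, unless $I$ meets $\mathcal B$. Indeed, the block stays within $r$ of the axis and goes from below the disc to above it, while the rest of the folded path avoids $\mathcal B$. There are at least $cr^{-3}$ centres, and $I$ meets at most $C/r$ of the balls. Each scale thus contributes at least $cT-Cr\ge cT/2$ to the mean of \eqref{eq:rings}, provided $c_0$ is small. There are at least $c\log(1/\lambda)-C$ scales. Together with the bound $\E\FV(Z)\ge cT$ from \eqref{eq:s}, this gives $\E\FV(Z)\ge cT\log(e/\lambda)$.

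\step{Step 5 -- The variance:}
Cut time into at most $CT$ blocks of $\lceil C_0\ell^{-2}\rceil$ steps, the last one possibly shorter. Let $A_b$ be the filling area of the $b$-th folded block, closed by a segment. The triangles of Step 3 fill a lifted block together with its chord, and each generation has total area $O(1)$ in $L^4$. Folding these triangles and coning off the remaining cycle gives $\|A_b\|_{L^4}\le C\log(1/\ell)$.

If two trajectories differ only on a set $\mathcal I$ of blocks, then
\[
|\FV(Z)-\FV(Z')|\le\sum_{b\in\mathcal I}(A_b+A_b'+C).
\]
Consider the Doob martingale of $\FV(Z)$ that reveals $X_0$ and then the successive blocks. To bound its $i$-th increment, let $X'$ agree with $X$ before block $i$ and use independent steps in that block. For the initial increment, take $X_0'$ independent of $X_0$. Afterwards, couple the walks block by block using Lemma \ref{lem:walk}(iii), so that they coalesce during each block with probability at least $1/2$.

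The increment is a conditional expectation of $\FV(Z)-\FV(Z')$. By H\"older's inequality, its $L^2$ norm is at most $C\log(1/\ell)\sum_{b\ge0}2^{-b/4}$. Summing the squares gives $\Var\FV(Z)\le CT\log^2(1/\ell)$.

Finally, the ratio of the variance to the squared mean is at most $C\ell\log^2(1/\ell)$ if $\lambda>1$. If $\lambda\le1$, it is at most $C(\log T)^2/T$, because $1/\ell=T/\lambda$. \qed

\section{Proof of Theorem \ref{thm:const}}\label{sec:const}

All limits are taken as $\ell\to0$ and $\lambda\to\infty$. Put
\[
a^2=\frac{L\log\lambda}{4\pi},\qquad V=\frac{B[\widetilde Z]}{a}.
\]
The variance in Theorem \ref{thm:main} is $o(a^2)$, so it suffices to prove that $\E\FV(Z)/a\to\kappa$. Let $\Phi$ be a Lipschitz function and $\psi$ a Lipschitz vector field with $|\curl\psi|\le1$, both compactly supported in the interior of $Q$. Then
\begin{equation}\label{eq:duality}
\int_QV\cdot\curl\psi\ \le\ \frac{\FV(Z)}a\ \le\ \int_Q|V+\nabla\Phi| .
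\end{equation}
The left inequality is Stokes' theorem, after mollification of $\psi$. For the right one, add the eight images of the $2$-cycle $a\nabla\Phi$ to the symmetric filling $B[\widetilde Z]$ and use \eqref{eq:sym}. We first choose $\Phi$ and $\psi$ in a Gaussian model, and then transfer them to the polygon.

\subsection{The Gaussian model}

Let $\mathcal V$ be the space of orthonormal pairs $(\tau,u)$ in $\R^3$, with its invariant probability measure, and set $v=\tau\times u$. Let $\theta$ be the angle of rotation about $\tau$, so that $\partial_\theta u=v$ and $\partial_\theta v=-u$. From now on a bar denotes the mean over $\theta$. The words \emph{odd} and \emph{even} refer to the map $(\tau,u)\mapsto(-\tau,u)$.

Let $(W_t)_{0\le t\le1}$ be a cylindrical Brownian motion on the space of odd functions in $L^2(\mathcal V)$, with its natural filtration. Write
\[
W[\chi,h]=\int_0^1\chi(t)\,h\,dW_t,\qquad G=W[1,v],
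\]
where vector-valued $h$ are integrated componentwise.

For $E=\R$ or $\R^3$, a \emph{gradient mode} is a smooth function on $\mathcal V$ of the form
\[
h=u\otimes\mathsf c+v\otimes\gamma\in\R^3\otimes E,
\]
where $\mathsf c$ is odd and depends only on $\tau$, and $\gamma$ is even with $\bar\gamma=0$. Let $\mathcal G(E)$ be the set of It\^o integrals $\int_0^1h_t\,dW_t$ of square integrable predictable processes with values in the $L^2$ closure of the gradient modes. For matrices, we define $\curl$ by linearity from $\curl(p\otimes p')=p\times p'$.

\begin{lemma}\label{lem:control}
For every $\delta\in(0,1)$ there are $U\in\mathcal G(\R)$ and a bounded $U'\in\mathcal G(\R^3)$ such that
\[
\E|G+U|\le\kappa+\delta,\qquad|\curl U'|\le1,\qquad\E[G\cdot\curl U']\ge\kappa-2\delta .
\]
\end{lemma}

\begin{proof}
\step{Step 1 -- The profile:}
The function $z$ is analytic, with $z(1)=1$, $z'(1)=3$, and $z(q)\to0$ as $q\downarrow1/2$. In the variable $y=r^2$, equation \eqref{eq:ode} reads $y\,dq/dy=\frac12(q-(q+y)z(q))$. The right side vanishes at $(y,q)=(0,1)$, and its $q$-derivative there is $-3/2$, which is not a positive integer. By the Briot--Bouquet theorem \cite[Chapter 11]{Hil}, there is a unique analytic solution, and $q=1-r^2/5+O(r^4)$.

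For $r>0$, the right side of \eqref{eq:ode} is negative at $q=1$. It is positive for $q$ near $1/2$, locally uniformly in $r$. So the solution is global and stays in $(1/2,1)$. Replacing $q$ by $1/2$ and by $1$ in the definition of $\kappa$ gives $1/\sqrt2<\kappa<1$.

Define
\[
\Lambda(r)=\kappa\exp\int_0^r\frac{s\,ds}{q(s)+s^2},\qquad b=\frac{\Lambda}{q+r^2}.
\]
Using \eqref{eq:ode}, one finds
\[
\Lambda'=rb,\qquad\Lambda''=z(q)\,b>0,\qquad\Lambda-r\Lambda'=qb .
\]
By the choice of $\kappa$, the ratio $\Lambda(r)/\sqrt{1+r^2}$ increases to $1$. Consequently $0\le\Lambda'\le1$, $r\le\Lambda\le\sqrt{1+r^2}$, and $qb\le(1+r^2)^{-1/2}$.

The function $\Psi(t,p)=\sqrt t\,\Lambda(|p|/\sqrt t)$ is smooth on $(0,\infty)\times\R^3$, and $\Psi(1,0)=\kappa$. The preceding bounds give $|\nabla\Psi|\le1$ and, with $e(t,p)=t/\sqrt{t+|p|^2}$,
\begin{equation}\label{eq:err}
\sqrt{t+|p|^2}-e\le\Psi\le p\cdot\nabla\Psi+e .
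\end{equation}
The Hessian $A=\nabla^2\Psi$ has radial eigenvalue $zb/\sqrt t$ and tangential eigenvalue $b/\sqrt t$. Let $A_\tau$ be its restriction, as a quadratic form, to $\tau^\perp$, and set $\Delta=\sqrt{\det A_\tau}$. If $s=|\tau\cdot p|/|p|$, then $\Delta=t^{-1/2}b\sqrt{s^2+z(1-s^2)}$. For uniform $\tau$, the variable $s$ is uniform on $[0,1]$. The definition of $z$ therefore yields
\begin{equation}\label{eq:hjb}
\partial_t\Psi=\frac{qb}{2\sqrt t}=\frac12\int\Delta\,d\tau .
\end{equation}

\step{Step 2 -- The filling:}
Set $\beta=\Delta/(v\cdot Av)$, an even function on $\mathcal V$. The mean of $1/(v\cdot Av)$ over $\theta$ is $1/\Delta$. This identity and its derivative with respect to $A$ give
\begin{equation}\label{eq:beta}
\bar\beta=1,\qquad\overline{\beta^2\,v\cdot Av}=\Delta,\qquad\overline{\beta^2\,v\otimes v}=\frac{\partial\Delta}{\partial A}.
\end{equation}
Solve $dM_t=\beta_tv\,dW_t$ with $M_0=0$, where $\beta_t$ is computed from $A_t=\nabla^2\Psi(1-t,M_t)$. We stop at the first time $\zeta$ at which $t=1-\delta^2$ or $|M_t|=1/\delta$. The coefficients are Lipschitz on this compact region, so there is a strong solution. Note that $e(1-\zeta,M_\zeta)\le\delta$.

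By It\^o's formula, \eqref{eq:hjb} and \eqref{eq:beta}, the process $\Psi(1-t,M_t)$ is a martingale up to $\zeta$. Hence $\E\Psi(1-\zeta,M_\zeta)=\kappa$. Since $\bar\beta=1$, the variable $U=\int_0^\zeta(\beta_t-1)v\,dW_t$ belongs to $\mathcal G(\R)$. We have $G+U=M_\zeta+\int_\zeta^1v\,dW_t$, so conditioning at time $\zeta$ and using \eqref{eq:err} gives
\[
\E|G+U|\le\E\sqrt{|M_\zeta|^2+1-\zeta}\le\kappa+\delta .
\]

\step{Step 3 -- The test field:}
Differentiate \eqref{eq:hjb} in $p$ and use the last identity of \eqref{eq:beta}. This shows that $Y_t=\nabla\Psi(1-t,M_t)$ has no drift, so
\[
Y_t=\int_0^t\beta_sA_sv\,dW_s,\qquad|Y_t|\le1\qquad(t\le\zeta).
\]
Both $v\cdot\beta Av$ and $\beta v\cdot\beta Av$ have $\theta$-mean $\Delta$. By the It\^o isometry and \eqref{eq:err},
\[
\E[G\cdot Y_\zeta]=\E[M_\zeta\cdot Y_\zeta]\ge\kappa-\delta .
\]
We now write the integrand of $Y$ as the curl of a gradient mode. Decompose $\beta Av=\alpha u+\Delta v+\nu\tau$. Then $\alpha=-\frac\Delta2\,\partial_\theta\log(v\cdot Av)$ is odd with $\bar\alpha=0$, and $\nu$ is even. Put
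\[
\varpi=\overline{\nu u},\qquad\gamma=\alpha\tau-\nu u+\varpi,\qquad\mathsf c=-\Delta\tau+\tau\times\varpi .
\]
Then $h=u\otimes\mathsf c+v\otimes\gamma$ is a gradient mode. Moreover,
\[
u\times\mathsf c=\Delta v+(\varpi\cdot u)\tau,\qquad v\times\gamma=\alpha u+\nu\tau-(\varpi\cdot u)\tau,
\]
so $\curl h=\beta Av$. Let $U'$ be the value of the continuous martingale $\int_0^th_s\,dW_s$ stopped at $\zeta$, or earlier if its norm reaches $R$. Then $|U'|\le R$, and $\curl U'$ is a stopped value of $Y$. As $R\to\infty$ this value tends to $Y_\zeta$, so a large $R$ works.
\end{proof}

\subsection{From the Gaussian model to the polygon}

Let $Q_\varepsilon=[\varepsilon,1-\varepsilon]^3$ for $0\le\varepsilon<1/2$, and let $W_1$ be the Wasserstein distance between laws.

\begin{lemma}\label{lem:real}
Let $U\in\mathcal G(E)$ and $\varepsilon'>0$. Let $\mathbf x$ be uniform in $Q_\varepsilon$ and independent of the walk. There are random Lipschitz maps $\Phi$ with values in $E$, depending on $(N,\ell)$ and compactly supported in the interior of $Q_\varepsilon$, such that
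\[
\limsup W_1\big(\mathrm{Law}(V(\mathbf x),\nabla\Phi(\mathbf x)),\ \mathrm{Law}(G,U)\big)\le\varepsilon' .
\]
\end{lemma}

\begin{proof}
\step{Step 1 -- Observables:}
Sums over $S$ run over the $8N$ oriented segments $g[X_{j-1},X_j]$. Suppose that $f(S,x)$ is translation invariant and changes sign with the orientation of $S$. Applying Lemma \ref{lem:mom} to each image of the walk gives, for every $x$,
\begin{equation}\label{eq:L2}
\E\Big|\sum_Sf(S,x)\Big|^2\le CN\,\E\int|f([X_0,X_1],y)|^2\,dy .
\end{equation}
Let $S$ have direction $\tau$. For $x$ near $S$, write $x=x'+ru$ with $x'$ on the line of $S$ and $u\perp\tau$ a unit vector. Let $d$ be the distance from $x'$ to the complement of $S$ in that line, and set
\[
t=t(r)=\frac{2\log(\ell/r)}{\log\lambda},\qquad\ell'=\frac\ell{\log\lambda},\qquad\eta=\min\big(1,(d/\ell'-1)_+\big).
\]
For $h$ smooth and odd on $\mathcal V$, and $\chi$ smooth with support in $[t_-,t_+]\subset(0,1)$, define
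\[
O[\chi,h](x)=\frac1a\sum_S\eta\,\frac{\chi(t)\,h(\tau,u)}{2\pi r}.
\]
Only the distances $\ell\lambda^{-t_+/2}\le r\le\ell\lambda^{-t_-/2}$ contribute. With norms taken in $L^2(\mathbb P)$ and uniformly in $x$, \eqref{eq:L2} gives
\begin{equation}\label{eq:O}
\|O[\chi,h](x)\|\le C,\qquad\|\nabla O[\chi,h](x)\|\le C\lambda^{t_+/2}/\ell .
\end{equation}

\step{Step 2 -- Gaussian limit:}
Fix $x$ in the interior of $Q$. We claim that any finite family of variables $O[\chi,h](x)$ converges jointly in law to the family $W[\chi,h]$.

A scalar linear combination has the form $\sum_jF(X_{j-1},X_j)$ with $F$ antisymmetric. Let $[t_-,t_+]$ contain all the supports involved. For small $\ell$, at most one of the eight images of a step contributes. Integration in cylindrical coordinates then shows that $N\int w_F\,d\mu$ tends to the variance of the corresponding combination of the $W[\chi,h]$. Also $\int m_F\,d\mu=0$ by reversibility, and
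\[
\|F\|_\infty\le C\lambda^{t_+/2}/(a\ell)\longrightarrow0 .
\]
Given the starting point of a step, the probability that $\eta\ne0$ and $r\le r_0$ is at most $C(r_0/\ell')^2$. Hence
\[
\|m_F\|_\infty\le\frac{C\ell\lambda^{-t_-/2}}{a\,\ell'^2},\qquad\|w_F\|_\infty\le\frac{C\log\lambda}{a^2\ell'^2}.
\]
Both functions are supported in a set of volume $O(\ell^3)$. Any $w$ with such a support satisfies $|\widehat w|\le C\ell^3\|w\|_\infty$. By Lemma \ref{lem:walk}(i) and Parseval's identity,
\[
\Var\sum_{j<N}w(X_j)\le CN\sum_{\xi\ne0}\frac{|\widehat w(\xi)|^2}{1-|\varphi(\xi)|}\le C\lambda\|w\|_\infty^2 .
\]
Now $\lambda\|m_F\|^2_\infty\le C\lambda^{-t_-}\log^3\lambda$ and $\lambda\|w_F\|_\infty^2\le C\lambda^{-1}\log^4\lambda$, and both tend to $0$. So the drift $\sum m_F(X_j)$ tends to $0$ in $L^2$, and $\sum m_F(X_j)^2$ tends to $0$ in $L^1$. The sum $\sum w_F(X_j)$ converges in $L^2$ to the limiting variance. The martingale central limit theorem \cite[Corollary 3.1]{HH} proves the claim.

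\step{Step 3 -- Comparison with the field:}
Let $b^0(S,x)=v/(2\pi r)$ if $x'\in S$ and $r\le\ell$, and let $b^0=0$ otherwise. The field of a full line is $v/(2\pi r)$. By \eqref{eq:BS}, the difference $B[S]-b^0$ is at most $C/\dist(x,\partial S)$ within $2\ell$ of $S$, and at most $C\ell/\dist(x,S)^2$ elsewhere. Its square has integral $O(\ell)$. By \eqref{eq:L2}, these differences contribute $O(\sqrt L)=o(a)$ in total.

The parts of the $b^0$ where $r\le\ell/\sqrt\lambda$ have total $L^1$ norm $O(\sqrt L)$, and the field of $\widetilde I$ has $L^1$ norm $O(1)$. Applying \eqref{eq:L2} to what remains, we get, for $0\le\chi\le1$,
\begin{equation}\label{eq:V}
\limsup\E\int_Q|V-O[\chi,v]|\le C\|1-\chi\|_{L^2(0,1)} .
\end{equation}

\step{Step 4 -- Potentials:}
Let $h=u\otimes\mathsf c+v\otimes\gamma$ be a gradient mode. Write $\gamma=\partial_\theta\Gamma$ with $\bar\Gamma=0$, so that $\Gamma$ is odd. Define the Lipschitz map
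\[
\Phi[\chi,h]=\frac1{2\pi a}\sum_S\eta\Big(\chi(t)\,\Gamma(\tau,u)-\mathsf c(\tau)\int_r^\infty\chi(t(s))\frac{ds}s\Big).
\]
The bracket is $O(\log\lambda)$ and vanishes for $r>\ell\lambda^{-t_-/2}$. Its gradient is
\[
\frac{\chi(t)\,h}{r}-\frac{2\chi'(t)}{\log\lambda}\,\frac{u\otimes\Gamma}{r},
\]
and $|\nabla\eta|\le1/\ell'$. By \eqref{eq:L2}, uniformly in $x$,
\begin{equation}\label{eq:pot}
\|\Phi[\chi,h](x)\|\le C\ell\lambda^{-t_-/2}\sqrt{\log\lambda},\qquad\|\nabla\Phi[\chi,h](x)-O[\chi,h](x)\|\to0 .
\end{equation}

\step{Step 5 -- Gluing the scales:}
Elementary predictable processes are dense. The past of a time $t$ is generated by the $W[\chi,h]$ with $h$ smooth and $\chi\in C_c^\infty(0,t)$. Hence $U$ can be approximated in $L^2$ by finite sums
\[
U_0=\sum_if_i(\mathbf W_i)\,W[\chi_i,h_i].
\]
Here $h_i$ is a gradient mode, $\chi_i\in C_c^\infty(0,1)$, and $f_i$ is smooth with compact support. The vector $\mathbf W_i$ is a finite list of variables $W[\chi,h]$ whose $\chi$ are supported strictly to the left of the support of $\chi_i$. Let $\mathbf O_i$ be the corresponding list of observables. For a smooth cutoff $0\le\omega\le1$, compactly supported in the interior of $Q_\varepsilon$, set
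\[
\Phi=\omega\sum_if_i(\mathbf O_i)\,\Phi[\chi_i,h_i].
\]
By \eqref{eq:O}, \eqref{eq:pot} and the gap between the supports, $\E\big[|\nabla\mathbf O_i|\,|\Phi[\chi_i,h_i]|\big]$ is bounded by a negative power of $\lambda$. The terms containing $\nabla\omega$ also tend to $0$. Thus
\[
\E\int_{Q_\varepsilon}\Big|\nabla\Phi-\omega\sum_if_i(\mathbf O_i)\,O[\chi_i,h_i]\Big|\longrightarrow0 .
\]
Step 2 and the second moment bound in \eqref{eq:O} show that $(O[\chi,v](\mathbf x),\nabla\Phi(\mathbf x))$ converges in $W_1$ to $(W[\chi,v],\omega(\mathbf x)U_0)$. Take $U_0$ close to $U$, take $\omega=1$ on most of $Q_\varepsilon$, and let $\chi\to1$ using \eqref{eq:V}.
\end{proof}

The test field must satisfy a pointwise constraint, which convergence in law does not provide. We use the following consequence of a theorem of M\"uller, proved in the appendix.

\begin{lemma}\label{lem:trunc}
Let $\mathcal C$ be a compact convex set of $3\times3$ matrices with $0$ in its interior, and let $\Pi$ be the nearest point projection onto $\mathcal C$. For $\varepsilon\in(0,1/2)$ there is $C_\varepsilon$ with the following property. For every Lipschitz field $\Phi$ supported in $Q_\varepsilon$, there is a Lipschitz field $\psi$, compactly supported in the interior of $Q$, with $\nabla\psi\in\mathcal C$ almost everywhere and
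\[
\int_Q|\nabla\psi-\Pi(\nabla\Phi)|\le\varepsilon+C_\varepsilon\int_Q\dist(\nabla\Phi,\mathcal C).
\]
\end{lemma}

\subsection{Conclusion}

Take $U$ and $U'$ from Lemma \ref{lem:control}. Apply Lemma \ref{lem:real} to $U$ with $\varepsilon=0$, and use the right side of \eqref{eq:duality}. Letting $\varepsilon'\to0$ gives
\[
\limsup\E\FV(Z)/a\le\E|G+U|\le\kappa+\delta .
\]

For the lower bound, choose $R>\|U'\|_\infty$ and let $\mathcal C=\{M:|M|\le R,\ |\curl M|\le1\}$, so that $U'\in\mathcal C$. Apply Lemma \ref{lem:real} to $U'$ with $\varepsilon>0$, and let $\psi$ be given by Lemma \ref{lem:trunc}. Write $p^H$ for the projection of a vector $p$ onto the ball of radius $H$. The left side of \eqref{eq:duality} gives, for every realization,
\[
\frac{\FV(Z)}a\ge\int_{Q_\varepsilon}V^H\cdot\curl\Pi(\nabla\Phi)-2H\Big(\varepsilon+C_\varepsilon\int_{Q_\varepsilon}\dist(\nabla\Phi,\mathcal C)\Big)-\int_Q(|V|-H)_+ .
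\]
All the integrands are Lipschitz functions of $(V,\nabla\Phi)$. Take expectations and use Lemma \ref{lem:real}, with $U=0$ on the whole cube for the last term. Letting $\varepsilon'\to0$, we obtain
\[
\liminf\E\FV(Z)/a\ge|Q_\varepsilon|\,\E[G^H\cdot\curl U']-2H\varepsilon-\E(|G|-H)_+ .
\]
As $\varepsilon\to0$ and then $H\to\infty$, the right side tends to $\E[G\cdot\curl U']\ge\kappa-2\delta$. Since $\delta$ is arbitrary, the theorem is proved. \qed

\section{Appendix: Proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:walk}]
In the two models, $\varphi(\xi)$ equals $\sin(\ell|\xi|)/(\ell|\xi|)$ and $(1+2\sum_i\cos\ell\xi_i)/7$ respectively. In both cases,
\[
|\varphi(\xi)|\le(1+c\ell^2|\xi|^2)^{-1/2},
\]
which gives (i). It also gives $\sum_{\xi\ne0}|\varphi(\xi)|^{2m}\le C(m\ell^2)^{-2}$ for $m\ge2$, and (iii) follows by Parseval's identity.

For (ii), lift the walk to $\R^3$. By Fourier inversion, its $j$-step density is at most $C(j\ell^2)^{-3/2}$ for $j\ge4$. On the grid, the reference measure is $\ell^3$ times counting measure. To move by $z$, one half of the walk must move by at least $|z|/2$. Hoeffding's inequality thus improves the bound to $C(j\ell^2)^{-3/2}e^{-c|z|^2/j\ell^2}$ for $j\ge8$. The same holds for $4\le j<8$, since the steps are bounded. After periodization, each term with $j\ell^2\ge1$ is bounded by a constant, and the others add up to at most $C\ell^{-2}(\ell+|y-z|)^{-1}$.
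\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
M\"uller's theorem \cite{Mul} states the following. If $\mathcal C$ is compact and convex, $\Phi_j\in W^{1,1}_{\rm loc}(\R^n;\R^m)$ and $\int_{\R^n}\dist(\nabla\Phi_j,\mathcal C)\to0$, then there are Lipschitz maps $v_j$ with
\[
\|\dist(\nabla v_j,\mathcal C)\|_\infty\to0\qquad\text{and}\qquad|\{v_j\ne\Phi_j\}|\to0 .
\]
Apply it to a sequence of Lipschitz fields supported in $Q_\varepsilon$. The $v_j$ are uniformly Lipschitz, and outside $Q_\varepsilon$ they vanish except on sets whose measure tends to $0$. So they tend to $0$ uniformly there.

Let $0\le\omega\le1$ be a smooth cutoff, equal to $1$ on $Q_\varepsilon$ and compactly supported in the interior of $Q$. Since $\mathcal C$ is convex with $0$ in its interior, there are $t_j\to1$ such that $\psi_j=t_j\omega v_j$ has its gradient in $\mathcal C$. Almost everywhere on $\{v_j=\Phi_j\}$, this gradient equals $t_j\nabla\Phi_j$. Hence $\int_Q|\nabla\psi_j-\Pi(\nabla\Phi_j)|\to0$.

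Arguing by contradiction, we find $\delta>0$ such that the error can be made at most $\varepsilon$ whenever $\int\dist(\nabla\Phi,\mathcal C)\le\delta$. In the remaining case, take $\psi=0$ and $C_\varepsilon=\delta^{-1}\max_{M\in\mathcal C}|M|$.
\end{proof}

\end{document}
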